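\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\id}{\mathbf{id}}
\newcommand{\SM}{\mathscr{S}_M}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CG}{\mathbf{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}

\title[Viscoelasticity with power-law viscous stress]{A short existence proof for large-strain viscoelasticity with power-law viscous stress}
\author{Claude}
\date{Autonomous unpublished manuscript}

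\begin{document}

\begin{abstract}
We give a short proof of a theorem of {\sc Machill} on second-grade Kelvin-Voigt materials at large strains: for frame-indifferent viscous potentials of any growth $r\in(1,\infty)$, curves of maximal slope exist and are weak solutions. The curves are obtained from finite-dimensional ordinary differential equations, and the dissipation distance is controlled by means of Piola's identity. The proof needs no nonlinear rigidity estimate, no time discretization, and no abstract existence theorem for gradient flows. The decay estimates for small data are recovered as well.
\end{abstract}

\maketitle

\section{Introduction}

In a Kelvin-Voigt solid, an elastic and a viscous stress act in parallel. For a second-grade material occupying $\Omega\subset\R^d$, and in the absence of inertia, the deformation $y$ solves
\begin{equation}\label{eq:pde}
-\diver\Big(\partial_FW(x,\nabla y)-\diver\big(\partial_GP(x,\nabla^2y)\big)+\partial_{\dot F}R(x,\nabla y,\partial_t\nabla y)\Big)=f\quad\text{in }(0,\infty)\times\Omega .
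\end{equation}
The densities $W$ and $P$ describe the stored energy, $R$ is the viscous potential, and $f$ is a dead load. Frame-indifference forces $R$ to depend on the strain rate only through $\dot F^TF+F^T\dot F$. We are concerned with potentials that are homogeneous of degree $r\in(1,\infty)$ in this quantity. Then both the hyperstress $\partial_GP$ and the viscous stress are nonlinear in variables for which the energy estimate gives only weak compactness.

Let us review the existence theory. {\sc Mielke, Ortner, and \c{S}eng\"ul} \cite{MOS} proposed to treat frame-indifferent viscoelasticity as a gradient flow in a metric space. For second-grade materials and $r=2$, this was carried out for small data by {\sc Friedrich and Kru\v{z}\'ik} \cite{FK}, while weak solutions for large data were found by {\sc Mielke and Roub\'i\v{c}ek} \cite{MR}. The result for large data and all $r\in(1,\infty)$ is due to {\sc Machill} \cite{Machill}. His proof uses the rigidity estimate of {\sc Ciarlet and Mardare} \cite{CM}, which rests on that of {\sc Friesecke, James, and M\"uller} \cite{FJM}. It further uses a generalized convexity property of the dissipation distance, two representation formulas for the local slope, and the convergence theorem for minimizing movements \cite[Theorem~2.3.3]{AGS}. Subsequent work on thermoviscoelasticity \cite{BFHKM} and on thin rods \cite{NR} also relies on \cite{CM} and on time discretization.

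The purpose of this article is to prove the theorems of \cite{Machill}, under the same assumptions, without these tools. Beyond textbook analysis, we import only the linear Korn inequality of {\sc Pompe} \cite{Pompe}, which is used in \cite{Machill,MR} as well.

Our strategy has two parts. First, we keep time continuous and restrict \eqref{eq:pde} to finite-dimensional spaces. Peano's theorem yields curves $y_n$ whose speeds $m_n$, measured in the viscous norm, satisfy the exact balance
\[
\phi(y_n(T))+\int_0^Tm_n^r\di t=\phi(y_0),
\]
where $\phi$ is the elastic energy. In the limit, $m_n$ controls the speed and $m_n^{r-1}$ controls the slope of $\phi$. This suffices to obtain a curve of maximal slope, and we never have to identify the weak limit of a stress. Second, we observe that the rigidity estimate can be dispensed with. For nearby deformations, the linear Korn inequality already bounds the dissipation distance from below. For all other pairs, compactness reduces the bound to the positivity of the distance, and positivity follows from one integration by parts, see \eqref{eq:piola}. This last step uses that Dirichlet data are given on all of $\partial\Omega$, as they are in \cite{Machill}.

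The individual techniques have precedents. Galerkin schemes are common for related large-strain models, see e.g.\ \cite{DRS}. Taking lower limits in an energy-dissipation balance is the method of {\sc Sandier and Serfaty} \cite{SS}, and the link between state-dependent norms and metric gradient flows is developed in \cite{RMS}. The use of Piola's identity in rigidity arguments is classical, see the discussion of Liouville's theorem in \cite{FJM}. The a priori bounds, the uniformity of Korn's constant, and the semiconvexity of $\phi$ are known from \cite{HK,MR}, and our chain rule is a variant of \cite[Theorem~1.2.5]{AGS}. We include their proofs, which are short.

Section~\ref{sec:model} contains the model and the results, and Section~\ref{sec:metric} the definitions from the metric theory. The existence theorem is proved in Section~\ref{sec:properties}, and the decay estimates in Section~\ref{sec:long}.

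\subsection*{Notation}
We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and $|\cdot|$ for the Frobenius norm, and we omit target spaces. The exponent $r$ is called $\tilde p$ in \cite{Machill}, and $r'=r/(r-1)$. We set $\CG_y=(\nabla y)^T\nabla y$ and $\dot y=\partial_ty$, and we agree that $0\cdot\infty=0$. The constants $c_0,C_0>0$ are fixed, whereas $c,C>0$ may change between occurrences.

\section{The model and main results}\label{sec:model}

\subsection{The variational setting}
Let $\Omega\subset\R^d$ be a bounded Lipschitz domain, $p>d$, and $r\in(1,\infty)$.

\subsection*{Elastic energy}
For $f\in L^\infty(\Omega;\R^d)$ we put
\[
\phi(y)=\int_\Omega\big(W(x,\nabla y)+P(x,\nabla^2y)-f\cdot y\big)\di x .
\]
The densities are nonnegative, $W(x,F)=+\infty$ if $\det F\le0$, and we assume:
\begin{enumerate}[leftmargin=3.5em]
\item[(W.1)] $W$ is of class $C^3$ on $\R^d\times GL^+(d)$.
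\item[(W.2)] $W(x,F)\ge c_0\big(|F|^2+(\det F)^{-q}\big)-C_0$ on $GL^+(d)$, for some $q\ge pd/(p-d)$.
\item[(H.1)] $P$ is of class $C^1$ and convex in $G$.
\item[(H.2)] $c_0|G|^p\le P(x,G)\le C_0|G|^p$ and $|\partial_GP(x,G)|\le C_0|G|^{p-1}$.
\end{enumerate}
In \cite{Machill}, $W$ and $P$ are also frame-indifferent. The proofs below do not use this.

\subsection*{State space}
We fix $\hat y\in W^{2,p}(\Omega;\R^d)$ and define, for $M>0$,
\[
V=\{u\in W^{2,p}(\Omega;\R^d):u=0\text{ on }\partial\Omega\},\qquad \SM=\{y\in\hat y+V:\phi(y)\le M\}.
\]

\subsection*{Dissipation mechanism}
Let $A\colon\Omega\to GL^+(d)$ be measurable and satisfy
\begin{enumerate}[leftmargin=3.5em]
\item[(D.1)] $c_0|S|\le|A(x)S|\le C_0|S|$ for all symmetric $S\in\R^{d\times d}$.
\end{enumerate}
This is the condition of \cite{Machill}, since every symmetric matrix is a difference of two positive definite ones. The viscous potential and the dissipation distance are
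\[
R(x,F,\dot F)=\frac1r\big|A(x)(\dot F^TF+F^T\dot F)\big|^r,\qquad \D(y,z)=\|A(\CG_z-\CG_y)\|_r .
\]

\subsection{Equations of nonlinear viscoelasticity}
We look for solutions in the class
\begin{equation}\label{eq:class}
y\in L^\infty(0,\infty;W^{2,p}(\Omega))\cap W^{1,r}_{\rm loc}([0,\infty);W^{1,r}(\Omega)),\qquad \dot y\in L^r(0,\infty;W^{1,r}(\Omega)).
\end{equation}
This is how the space $W^{1,r}([0,\infty);W^{1,r}(\Omega))$ in \cite{Machill} has to be read: $y$ itself is not $r$-integrable on the half-line, as its boundary values do not decay.

\begin{definition}[Weak solutions]\label{def:weak}
A map $y$ in the class \eqref{eq:class} is a weak solution of \eqref{eq:pde} with initial value $y_0$ if $y(0)=y_0$, $y(t)=\hat y$ on $\partial\Omega$, and for a.e.\ $t>0$ and all $u\in V$
\begin{equation}\label{eq:weak}
\int_\Omega\Big(\big(\partial_FW(x,\nabla y)+\partial_{\dot F}R(x,\nabla y,\nabla\dot y)\big):\nabla u+\partial_GP(x,\nabla^2y)\,\vdots\,\nabla^2u-f\cdot u\Big)\di x=0 .
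\end{equation}
\end{definition}
In \cite{Machill}, \eqref{eq:weak} is required only for $u\in W^{2,p}_0(\Omega)\subset V$.

\subsection{Main results}
The first theorem is \cite[Theorem~2.2]{Machill}. Its terminology is explained in Section~\ref{sec:metric}.

\begin{theorem}[Existence]\label{thm:main}
Let $M>0$, $r\in(1,\infty)$, and $y_0\in\SM$. Then $(\SM,\D)$ is a complete metric space, the local slope $|\partial\phi|_\D$ is a strong upper gradient for $\phi$, and the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item There is an $r$-curve of maximal slope $y\colon[0,\infty)\to\SM$ for $\phi$ with respect to $|\partial\phi|_\D$ which satisfies $y(0)=y_0$ and \eqref{eq:class}.
\item Every $r$-curve of maximal slope for $\phi$ with respect to $|\partial\phi|_\D$ is a weak solution of \eqref{eq:pde}.
\end{enumerate}
\end{theorem}

The second theorem is \cite[Theorem~2.3]{Machill}. It concerns small data in the following sense.
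\begin{enumerate}[leftmargin=3.5em]
\item[(S.1)] $\hat y=\id+\delta\hat u$, $f=\delta\tilde f$, and $M=M'\delta^2$, where $\hat u\in W^{2,p}(\Omega)$, $\tilde f\in L^\infty(\Omega)$, and $M'>0$ are fixed. Moreover, $W(x,\Id)=0$ and $W(x,F)\ge c_0\dist^2(F,SO(d))$.
\end{enumerate}

\begin{theorem}[Long-time behavior]\label{thm:long}
Under \textup{(S.1)} there are $\delta',c,T_{\rm ext}>0$ such that the following holds for every $\delta\in(0,\delta')$ and every $r$-curve of maximal slope $y\colon[0,\infty)\to\SM$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The energy $\phi$ has a unique minimizer $y_\infty$ in $\SM$, and $y(t)\rightharpoonup y_\infty$ in $W^{2,p}(\Omega)$ as $t\to\infty$. We write $E(t)=\phi(y(t))-\phi(y_\infty)\ge0$.
\item If $r=2$, then $E(t)\le e^{-ct}E(0)$ and
\[
2\int_0^t\int_\Omega R(x,\nabla y,\nabla\dot y)\di x\di s\ge(1-e^{-ct})E(0).
\]
\item If $r<2$, then $E(t)\le\big(E(0)^{1-\sigma}+c(\sigma-1)t\big)^{1/(1-\sigma)}$ with $\sigma=\frac{r}{2r-2}>1$.
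\item If $r>2$, then $y(t)=y_\infty$ for all $t\ge T_{\rm ext}$.
\end{enumerate}
\end{theorem}

\section{Metric gradient flows}\label{sec:metric}

We need only the basic notions of \cite[Chapter~1]{AGS}. A curve $y\colon[a,b]\to\SM$ is \emph{absolutely continuous} if there is $m\in L^1(a,b)$ with $\D(y(s),y(t))\le\int_s^tm$ whenever $s\le t$. The smallest such $m$ is the \emph{metric derivative}
\[
|y'|_\D(t)=\lim_{s\to t}\frac{\D(y(s),y(t))}{|s-t|},
\]
where the limit exists for a.e.\ $t$.

\begin{definition}[Slopes and curves of maximal slope]\label{def:cms}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item We call $g\colon\SM\to[0,\infty]$ a strong upper gradient for $\phi$ if, along each absolutely continuous curve $y$, the function $g\circ y$ is Borel and $|\phi(y(t))-\phi(y(s))|\le\int_s^tg(y)|y'|_\D$ for $s\le t$.
\item The local slope is $|\partial\phi|_\D(y)=\limsup_{z\to y}(\phi(y)-\phi(z))^+/\D(y,z)$. It is zero at isolated points.
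\item A locally absolutely continuous $y\colon[0,\infty)\to\SM$ is an $r$-curve of maximal slope with respect to $g$ if $\phi\circ y$ agrees a.e.\ with a nonincreasing function whose derivative satisfies
\begin{equation}\label{eq:cms}
\frac{\mathrm d}{\mathrm dt}\phi(y(t))\le-\frac1r|y'|_\D^r(t)-\frac1{r'}g(y(t))^{r'}\quad\text{for a.e.\ }t.
\end{equation}
\end{enumerate}
\end{definition}

\section{Properties of the model}\label{sec:properties}

Throughout this section, constants may depend on $M$ and on the data. We put $\alpha=1-d/p$, so that $W^{2,p}(\Omega)\subset C^{1,\alpha}(\overline\Omega)$. The set
\[
U=\{y\in\hat y+V:\det\nabla y>0\text{ in }\overline\Omega\}
\]
is open in $\hat y+V$. By (W.1), (H.1), and (H.2), $\phi$ is continuously differentiable on $U$, with
\[
\phi'(y)u=\int_\Omega\big(\partial_FW(x,\nabla y):\nabla u+\partial_GP(x,\nabla^2y)\,\vdots\,\nabla^2u-f\cdot u\big)\di x,\qquad u\in V.
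\]
We begin with the a priori bounds of {\sc Healey and Kr\"omer} \cite{HK}.

\begin{lemma}[Compactness]\label{lem:compact}
All $y\in\SM$ satisfy $\|y\|_{W^{2,p}}\le C$ and $\det\nabla y\ge c$ in $\overline\Omega$. The set $\SM\subset U$ is compact in $C^1(\overline\Omega)$, and $\phi$ is lower semicontinuous on $\SM$ for this topology. In particular, $\phi$ is bounded on $\SM$.
\end{lemma}

\begin{proof}
Poincar\'e's inequality gives $\|u\|_{W^{2,p}}\le C\|\nabla^2u\|_p$ on $V$. Hence $W\ge0$ and (H.2) imply $c_0\|\nabla^2y\|_p^p\le M+C(1+\|\nabla^2y\|_p)$, which is the first bound. Consequently, $J=\det\nabla y\ge0$ is bounded in $C^{0,\alpha}(\overline\Omega)$, and $\int_\Omega J^{-q}\di x\le C$ by (W.2). Every $x_0\in\overline\Omega$ is the vertex of a cone in $\Omega$ of fixed opening and height $\rho$. Integration over this cone gives
\[
\int_0^\rho\big(J(x_0)+Cs^\alpha\big)^{-q}s^{d-1}\di s\le C .
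\]
As $\alpha q\ge d$, the left side tends to $\infty$ when $J(x_0)\to0$. Thus $J\ge c$.

A sequence in $\SM$ therefore has a subsequence that converges weakly in $W^{2,p}(\Omega)$ and strongly in $C^1(\overline\Omega)$ to some $y\in U$. Along it, the terms of $\phi$ containing $W$ and $f$ converge, and the term containing $P$ is lower semicontinuous by convexity. This proves the remaining claims.
\end{proof}

Velocities will belong to $X=W^{1,r}_0(\Omega;\R^d)$, which we equip with the norm $\|\nabla u\|_r$. Note that $V$ is dense in $X$. For $y\in U$ and $u\in X$ we define
\[
L_yu=A\big((\nabla u)^T\nabla y+(\nabla y)^T\nabla u\big),\qquad\|u\|_y=\|L_yu\|_r .
\]
Then $\frac1r\|v\|_y^r=\int_\Omega R(x,\nabla y,\nabla v)\di x$. The derivative of this functional at $v$ in the direction $u$ is
\begin{equation}\label{eq:dR}
\int_\Omega\partial_{\dot F}R(x,\nabla y,\nabla v):\nabla u\di x=\int_\Omega|L_yv|^{r-2}L_yv:L_yu\di x .
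\end{equation}
For $y,z\in U$ and $u=z-y$ we have $A(\CG_z-\CG_y)=L_yu+A(\nabla u)^T\nabla u$, whence
\begin{equation}\label{eq:tangent}
\big|\D(y,z)-\|z-y\|_y\big|\le C_0\|\nabla(z-y)\|_\infty\|\nabla(z-y)\|_r .
\end{equation}
We use the following form of Korn's inequality \cite[Corollary~4.1]{Pompe}: \emph{if $B\in C(\overline\Omega;\R^{d\times d})$ has positive determinant in $\overline\Omega$, there is $c_B>0$ such that}
\begin{equation}\label{eq:pompe}
\|\nabla u\,B+(\nabla u\,B)^T\|_r\ge c_B\|\nabla u\|_r\quad\text{for all }u\in X .
\end{equation}

\begin{lemma}[The dissipation distance]\label{lem:metric}
For $y,z\in\SM$ and $u\in X$ we have
\begin{gather}
c\|\nabla u\|_r\le\|u\|_y\le C\|\nabla u\|_r,\label{eq:korn}\\
c\|\nabla(z-y)\|_r\le\D(y,z)\le C\|\nabla(z-y)\|_r.\label{eq:equiv}
\end{gather}
Moreover, $(\SM,\D)$ is a compact metric space whose topology is that of $C^1(\overline\Omega)$, and
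\begin{equation}\label{eq:ratio}
\D(y,z)/\|z-y\|_y\to1\quad\text{as }z\to y\text{ in }\SM .
\end{equation}
\end{lemma}

\begin{proof}
The upper bounds follow from Lemma~\ref{lem:compact} and \eqref{eq:tangent}. The number $\inf\{\|u\|_y:\|\nabla u\|_r=1\}$ is positive by (D.1) and \eqref{eq:pompe} with $B=(\nabla y)^{-1}$. It is also a Lipschitz function of $y\in C^1(\overline\Omega)$, because $\|L_yu-L_zu\|_r\le2C_0\|\nabla(y-z)\|_\infty\|\nabla u\|_r$. So it has a positive minimum on $\SM$, which proves \eqref{eq:korn}.

Next we show that $\D$ separates points. With $H=\nabla(z-y)(\nabla y)^{-1}$ we have
\[
(\nabla y)^{-T}(\CG_z-\CG_y)(\nabla y)^{-1}=H+H^T+H^TH .
\]
We take the trace, multiply by $\det\nabla y$, and integrate. Since $\diver\cof\nabla y=0$ and $z-y$ vanishes on $\partial\Omega$,
\[
\int_\Omega\tr H\,\det\nabla y\di x=\int_\Omega\cof\nabla y:\nabla(z-y)\di x=0 .
\]
What remains is
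\begin{equation}\label{eq:piola}
\int_\Omega|H|^2\det\nabla y\di x=\int_\Omega(\CG_z-\CG_y):\CG_y^{-1}\,\det\nabla y\di x .
\end{equation}
Hence $\D(y,z)=0$ implies $H=0$, that is, $y=z$. Symmetry and the triangle inequality are clear, so $\D$ is a metric.

By \eqref{eq:tangent} and \eqref{eq:korn}, there is $\kappa>0$ such that the lower bound in \eqref{eq:equiv} holds whenever $\|\nabla(z-y)\|_\infty\le\kappa$. The pairs with $\|\nabla(z-y)\|_\infty\ge\kappa$ form a compact subset of $C^1(\overline\Omega)\times C^1(\overline\Omega)$. On this set the quotient $\D(y,z)/\|\nabla(z-y)\|_r$ is continuous and positive, hence bounded away from zero. This proves \eqref{eq:equiv}.

Finally, the identity map from the compact set $\SM\subset C^1(\overline\Omega)$ to $(\SM,\D)$ is continuous, and therefore a homeomorphism. Now \eqref{eq:ratio} follows from \eqref{eq:tangent} and \eqref{eq:korn}.
\end{proof}

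By \eqref{eq:ratio}, the natural candidate for the slope is the dual norm
\[
g(y)=\sup\{\phi'(y)u:u\in V,\ \|u\|_y\le1\}\in[0,\infty].
\]
If $g(y)<\infty$, then $\phi'(y)$ extends uniquely to a functional on $X$ with $|\phi'(y)u|\le g(y)\|u\|_y$. We use the same symbol for the extension.

Everything we need about $g$ follows from one inequality:
\begin{equation}\label{eq:sub}
\phi(y)-\phi(z)\le\phi'(y)(y-z)+C\|\nabla(y-z)\|_2^2\qquad\text{for all }y\in\SM,\ z\in U.
\end{equation}
To prove it, note that the gradients of elements of $\SM$ take values in a compact subset of $GL^+(d)$. For $F$ in this set, $x\in\overline\Omega$, and any matrix $H$,
\[
W(x,F+H)\ge W(x,F)+\partial_FW(x,F):H-C|H|^2 .
\]
Indeed, for small $|H|$ this is Taylor's formula, and for all other $H$ the right side is negative once $C$ is large. Since $P$ is convex and the load is linear, \eqref{eq:sub} follows. By H\"older's inequality and \eqref{eq:korn}, its error term obeys
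\begin{equation}\label{eq:error}
\|\nabla(y-z)\|_2^2\le C\|\nabla(y-z)\|_\infty\|y-z\|_y .
\end{equation}

\begin{lemma}[The slope]\label{lem:slope}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item We have $|\partial\phi|_\D=g$ on $\SM$.
\item Let $V_1\subset V_2\subset\cdots$ be subspaces with dense union in $V$, and let $y_0\in\SM$. Suppose that $y_n\in\SM\cap(y_0+V_n)$ converges to $y$ in $\SM$, and that $\gamma_n\ge0$ satisfy
\[
\phi'(y_n)u\le\gamma_n\|u\|_{y_n}\quad\text{for all }u\in V_n .
\]
Then $g(y)\le\liminf_n\gamma_n$. In particular, taking $V_n=V$, we see that $g$ is lower semicontinuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequality $|\partial\phi|_\D\le g$ follows from \eqref{eq:sub}, \eqref{eq:error}, and \eqref{eq:ratio}. Conversely, let $u\in V$ with $\phi'(y)u>0$. For small $s>0$ we have $\phi(y-su)<\phi(y)$, so $y-su\in\SM$. Letting $s\downarrow0$ and using \eqref{eq:ratio}, we get $|\partial\phi|_\D(y)\ge\phi'(y)u/\|u\|_y$.

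(ii) Passing to a subsequence, we may assume that $\gamma_n\to\gamma<\infty$. If $z\in U\cap(y_0+V_k)$ and $n\ge k$, then $y_n-z\in V_n$, and \eqref{eq:sub} gives
\[
\phi(y_n)-\phi(z)\le\gamma_n\|y_n-z\|_{y_n}+C\|\nabla(y_n-z)\|_2^2 .
\]
As $y_n\to y$ in $C^1(\overline\Omega)$ and $\phi$ is lower semicontinuous, we obtain
\[
\phi(y)-\phi(z)\le\gamma\|y-z\|_y+C\|\nabla(y-z)\|_2^2 .
\]
By density, this holds for all $z\in U$. Choosing $z=y-su$ with $u\in V$, dividing by $s$, and letting $s\downarrow0$ yields $\phi'(y)u\le\gamma\|u\|_y$.
\end{proof}

By \eqref{eq:equiv}, a curve $y\colon[a,b]\to\SM$ is absolutely continuous if and only if $y-\hat y$ is absolutely continuous in the reflexive space $X$. In this case $y$ is differentiable a.e., $\dot y\in L^1(a,b;X)$, and \eqref{eq:ratio} shows that
\begin{equation}\label{eq:speed}
|y'|_\D=\|\dot y\|_y\quad\text{a.e.}
\end{equation}

\begin{lemma}[Chain rule]\label{lem:chain}
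Let $y\colon[a,b]\to\SM$ be absolutely continuous with $g(y)|y'|_\D\in L^1(a,b)$. Then $h=\phi\circ y$ is absolutely continuous, and $h'=\phi'(y)\dot y$ a.e., where the right side is read as $0$ if $\dot y=0$. Consequently, $g$ is a strong upper gradient for $\phi$.
\end{lemma}

\begin{proof}
By \eqref{eq:sub}, \eqref{eq:error}, and Lemma~\ref{lem:metric},
\begin{equation}\label{eq:global}
h(s)-h(t)\le\Gamma(s)\,\D(y(s),y(t))\quad\text{for all }s,t\in[a,b],\qquad\Gamma=C(1+g\circ y).
\end{equation}
The function $\Gamma$ is lower semicontinuous and integrable with respect to $\mu=|y'|_\D\di t$. We claim that
\begin{equation}\label{eq:ac}
|h(s)-h(t)|\le2\int_s^t\Gamma\di\mu\quad\text{for }s<t .
\end{equation}
If $\mu([s,t])=0$, then $y$ is constant on $[s,t]$. Otherwise, divide $[s,t]$ into consecutive closed intervals $I_1,\dots,I_N$, each of $\mu$-measure $\eps=\mu([s,t])/N$. Let $t_j$ minimize $\Gamma$ on $I_j$, and put $t_{N+1}=t$. Then $\D(y(t_j),y(t_{j+1}))\le2\eps$, so \eqref{eq:global} gives
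\[
h(t_1)-h(t)\le\sum_{j=1}^N2\eps\,\Gamma(t_j)\le2\int_s^t\Gamma\di\mu .
\]
As $N\to\infty$ we have $\D(y(t_1),y(s))\le\eps\to0$, and hence $h(s)\le\liminf h(t_1)$. This bounds $h(s)-h(t)$. Reversing time, we obtain \eqref{eq:ac}, and $h$ is absolutely continuous.

Let $h$ and $y$ be differentiable at $t$, and let $g(y(t))<\infty$. By \eqref{eq:sub} and \eqref{eq:error},
\[
h(s)-h(t)\ge(s-t)\,\phi'(y(t))\dot y(t)-o(|s-t|).
\]
Letting $s\to t$ from both sides gives $h'(t)=\phi'(y(t))\dot y(t)$. On the set where $g(y)=\infty$, our assumption forces $\dot y=0$ a.e., and \eqref{eq:ac} gives $h'=0$ a.e. In all, $|h'|\le g(y)|y'|_\D$ a.e., which yields the last assertion.
\end{proof}

We can now construct the solution.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions on $\D$ and $|\partial\phi|_\D=g$ are contained in Lemmas~\ref{lem:metric}--\ref{lem:chain}. Steps 1 and 2 produce a curve of maximal slope starting at $y_0$. Step 3 shows that every curve of maximal slope satisfies \eqref{eq:class} and \eqref{eq:weak}.

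\smallskip
\noindent\emph{Step 1 (Approximation).}
As $V$ is separable, there are finite-dimensional subspaces $V_1\subset V_2\subset\cdots$ with dense union in $V$. For $y\in U\cap(y_0+V_n)$, consider the function
\[
V_n\ni v\mapsto\phi'(y)v+\tfrac1r\|v\|_y^r .
\]
By \eqref{eq:korn}, applied with a larger $M$ if necessary, it is strictly convex and coercive, locally uniformly in $y$. It is also jointly continuous in $(y,v)$. Its unique minimizer $b_n(y)$ is therefore continuous in $y$. Peano's theorem provides a maximal $C^1$ solution of
\[
\dot y_n=b_n(y_n),\qquad y_n(0)=y_0
\]
in $U\cap(y_0+V_n)$. By minimality and \eqref{eq:dR},
\[
\phi'(y_n)u=-\int_\Omega|L_{y_n}\dot y_n|^{r-2}L_{y_n}\dot y_n:L_{y_n}u\di x\quad\text{for all }u\in V_n .
\]
Put $m_n=\|\dot y_n\|_{y_n}$. The choice $u=\dot y_n$ and H\"older's inequality give, respectively,
\begin{equation}\label{eq:galerkin}
\phi(y_n(T))+\int_0^Tm_n^r\di t=\phi(y_0),\qquad\phi'(y_n)u\le m_n^{r-1}\|u\|_{y_n}\quad\text{for all }u\in V_n .
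\end{equation}
In particular, $y_n$ stays in the compact set $\SM\cap(y_0+V_n)$, and so it exists for all $t\ge0$.

\smallskip
\noindent\emph{Step 2 (Passage to the limit).}
By \eqref{eq:galerkin} and \eqref{eq:korn}, $(\dot y_n)_n$ is bounded in $L^r(0,\infty;X)$. By \eqref{eq:equiv}, the curves $y_n$ are thus equicontinuous with values in the compact space $(\SM,\D)$. The Arzel\`a-Ascoli theorem yields a subsequence and a locally absolutely continuous $y\colon[0,\infty)\to\SM$ with $y(0)=y_0$ such that, for every $T>0$,
\[
y_n\to y\ \text{ in }C([0,T];C^1(\overline\Omega)),\qquad\dot y_n\rightharpoonup\dot y\ \text{ in }L^r(0,T;X).
\]
It follows that $L_{y_n}\dot y_n\rightharpoonup L_y\dot y$ in $L^r((0,T)\times\Omega)$. Moreover, Lemma~\ref{lem:slope}(ii) and \eqref{eq:galerkin} show that $g(y(t))^{r'}\le\liminf_nm_n(t)^r$ for every $t$. By weak lower semicontinuity of the norm and by Fatou's lemma, each of the integrals $\int_0^T\|\dot y\|_y^r\di t$ and $\int_0^Tg(y)^{r'}\di t$ is at most
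\[
\liminf_{n\to\infty}\int_0^Tm_n^r\di t\le\phi(y_0)-\phi(y(T)).
\]
Hence Lemma~\ref{lem:chain} applies, and since $\frac1r+\frac1{r'}=1$,
\[
\int_0^T\Big(\frac{\mathrm d}{\mathrm dt}\phi(y)+\frac1r\|\dot y\|_y^r+\frac1{r'}g(y)^{r'}\Big)\di t\le0 .
\]
The integrand is nonnegative by the chain rule and Young's inequality, so it vanishes a.e. In view of \eqref{eq:speed}, $y$ is an $r$-curve of maximal slope.

\smallskip
\noindent\emph{Step 3 (The equation).}
Let $y$ be any $r$-curve of maximal slope. Since $\phi$ is bounded on $\SM$, integrating \eqref{eq:cms} gives $|y'|_\D\in L^r(0,\infty)$ and $g(y)\in L^{r'}(0,\infty)$. Then \eqref{eq:class} follows from \eqref{eq:speed}, \eqref{eq:korn}, and Lemma~\ref{lem:compact}. By Lemma~\ref{lem:chain}, \eqref{eq:cms}, and Young's inequality, we have for a.e.\ $t$ and all $v\in X$
\begin{equation}\label{eq:min}
\phi'(y)\dot y+\frac1r\|\dot y\|_y^r\le-\frac1{r'}g(y)^{r'}\le\phi'(y)v+\frac1r\|v\|_y^r .
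\end{equation}
Thus $\dot y(t)$ minimizes the right side over $X$. By \eqref{eq:dR}, the Euler-Lagrange equation reads
\begin{equation}\label{eq:EL}
\phi'(y)u+\int_\Omega\partial_{\dot F}R(x,\nabla y,\nabla\dot y):\nabla u\di x=0\quad\text{for all }u\in X .
\end{equation}
For $u\in V$, this is \eqref{eq:weak}.
\end{proof}

\begin{rem}[Energy balance]
Taking $v=\dot y$ in \eqref{eq:min} and $u=\dot y$ in \eqref{eq:EL}, we see that every $r$-curve of maximal slope satisfies
\begin{equation}\label{eq:balance}
-\frac{\mathrm d}{\mathrm dt}\phi(y)=g(y)^{r'}=\|\dot y\|_y^r=r\int_\Omega R(x,\nabla y,\nabla\dot y)\di x\quad\text{for a.e.\ }t .
\end{equation}
\end{rem}

\begin{rem}[Time discretization]
Lemmas~\ref{lem:compact}--\ref{lem:chain} also verify the hypotheses of \cite[Theorem~2.3.3]{AGS}. The subsequential convergence of the time-discrete scheme of \cite{Machill} therefore holds without appeal to a nonlinear rigidity estimate, too.
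\end{rem}

\section{Long-time behavior for small strains}\label{sec:long}

As in \cite[Section~5]{Machill}, we bound the excess energy by a power of the slope. In this section, all constants are independent of $\delta\le1$.

\begin{proof}[Proof of Theorem~\ref{thm:long}]
\emph{Step 1 (Convexity).}
For $y\in\SM$, (S.1) and (H.2) give
\[
c_0\|\nabla^2y\|_p^p\le M'\delta^2+C\delta(1+\|\nabla^2y\|_p).
\]
Hence $\|y-\id\|_{W^{2,p}}\le C\delta^{1/p}$, and $\nabla y$ is uniformly close to $\Id$ for small $\delta$. Since $\dist(\Id+H,SO(d))=|\sym H|+O(|H|^2)$, (S.1) also implies $\partial_F^2W(x,\Id)[H,H]\ge2c_0|\sym H|^2$. By Taylor's formula,
\[
W(x,F+H)\ge W(x,F)+\partial_FW(x,F):H+c_0|\sym H|^2-\tfrac{c_0}4|H|^2
\]
whenever $F$ and $F+H$ are close to $\Id$. Now we use the convexity of $P$ and Korn's inequality $2\|\sym\nabla u\|_2^2\ge\|\nabla u\|_2^2$ on $W^{1,2}_0(\Omega)$. For small $\delta$ they yield
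\begin{equation}\label{eq:convex}
\phi(z)\ge\phi(y)+\phi'(y)(z-y)+\tfrac{c_0}4\|\nabla(z-y)\|_2^2\quad\text{for all }y,z\in\SM .
\end{equation}
By Lemma~\ref{lem:compact}, $\phi$ has a minimizer $y_\infty$ in $\SM$. It minimizes $\phi$ on the open set $U$, so $\phi'(y_\infty)=0$, and it is unique by \eqref{eq:convex}. Let $u=y(t)-y_\infty$. Applying \eqref{eq:convex} at $y_\infty$ and at $y(t)$, we get
\begin{equation}\label{eq:two}
\tfrac{c_0}4\|\nabla u\|_2^2\le E(t)\le\phi'(y(t))u\le Cg(y(t))\|\nabla u\|_r .
\end{equation}

\smallskip
\noindent\emph{Step 2 (Decay).}
If $r\le2$, then $\|\nabla u\|_r\le C\|\nabla u\|_2^\theta$ with $\theta=1$. If $r>2$, the same holds for some $\theta\in(2/r,1)$. Indeed, $\nabla u$ is bounded in $C^{0,\alpha}(\overline\Omega)$, so $|\nabla u|\ge\frac12\|\nabla u\|_\infty$ on a set of measure at least $c\|\nabla u\|_\infty^{d/\alpha}$. This gives $\|\nabla u\|_\infty\le C\|\nabla u\|_2^{2\alpha/(2\alpha+d)}$, which we insert into $\|\nabla u\|_r\le\|\nabla u\|_2^{2/r}\|\nabla u\|_\infty^{1-2/r}$.

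In both cases, \eqref{eq:two} yields $g(y)\ge cE^{1-\theta/2}$. By \eqref{eq:balance},
\[
E'\le-cE^\sigma\quad\text{a.e.},\qquad\sigma=r'\Big(1-\frac\theta2\Big).
\]
For $r=2$ we have $\sigma=1$, which gives the first estimate in (ii). The second one follows because, by \eqref{eq:balance}, its left side equals $E(0)-E(t)$. For $r<2$ we have $\sigma=r/(2r-2)>1$, and integration gives (iii). For $r>2$ we have $\sigma<1$, and $E(t)^{1-\sigma}\le E(0)^{1-\sigma}-c(1-\sigma)t$ as long as $E(t)>0$. Since $E(0)\le C$, the function $E$ vanishes from some time $T_{\rm ext}$ on, independently of $\delta$. This is (iv). In all cases $E(t)\to0$, so \eqref{eq:two} and the bound in $W^{2,p}(\Omega)$ give the weak convergence in (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGS} {\sc L.~Ambrosio, N.~Gigli, G.~Savar\'e}. \emph{Gradient flows in metric spaces and in the space of probability measures}. Birkh\"auser, Basel, 2005.

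\bibitem{BFHKM} {\sc R.~Badal, M.~Friedrich, M.~Hor\'ak, M.~Kru\v{z}\'ik, L.~Machill}. Frame-indifferent discretization in nonlinear thermoviscoelasticity: Analysis and numerical simulations. arXiv:2604.27923 (2026).

\bibitem{CM} {\sc P.~G.~Ciarlet, C.~Mardare}. Nonlinear Korn inequalities. \emph{J. Math. Pures Appl.} \textbf{104} (2015), 1119--1134.

\bibitem{DRS} {\sc E.~Davoli, T.~Roub\'i\v{c}ek, U.~Stefanelli}. A note about hardening-free viscoelastic models in Maxwellian-type rheologies at large strains. arXiv:2012.08914 (2020).

\bibitem{FK} {\sc M.~Friedrich, M.~Kru\v{z}\'ik}. On the passage from nonlinear to linearized viscoelasticity. \emph{SIAM J. Math. Anal.} \textbf{50} (2018), 4426--4456.

\bibitem{FJM} {\sc G.~Friesecke, R.~D.~James, S.~M\"uller}. A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. \emph{Comm. Pure Appl. Math.} \textbf{55} (2002), 1461--1506.

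\bibitem{HK} {\sc T.~J.~Healey, S.~Kr\"omer}. Injective weak solutions in second-gradient nonlinear elasticity. \emph{ESAIM Control Optim. Calc. Var.} \textbf{15} (2009), 863--871.

\bibitem{Machill} {\sc L.~Machill}. Nonlinear relations of viscous stress and strain rate in nonlinear viscoelasticity. arXiv:2409.11882 (2024).

\bibitem{MOS} {\sc A.~Mielke, C.~Ortner, Y.~\c{S}eng\"ul}. An approach to nonlinear viscoelasticity via metric gradient flows. \emph{SIAM J. Math. Anal.} \textbf{46} (2014), 1317--1347.

\bibitem{MR} {\sc A.~Mielke, T.~Roub\'i\v{c}ek}. Thermoviscoelasticity in Kelvin-Voigt rheology at large strains. \emph{Arch. Ration. Mech. Anal.} \textbf{238} (2020), 1--45.

\bibitem{NR} {\sc S.~Neukamm, K.~Richter}. Derivation of a bending model for rods from finite viscoelasticity. arXiv:2611.04584 (2026).

\bibitem{Pompe} {\sc W.~Pompe}. Korn's first inequality with variable coefficients and its generalization. \emph{Comment. Math. Univ. Carolin.} \textbf{44} (2003), 57--70.

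\bibitem{RMS} {\sc R.~Rossi, A.~Mielke, G.~Savar\'e}. A metric approach to a class of doubly nonlinear evolution equations and applications. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)} \textbf{7} (2008), 97--169.

\bibitem{SS} {\sc E.~Sandier, S.~Serfaty}. Gamma-convergence of gradient flows with applications to Ginzburg-Landau. \emph{Comm. Pure Appl. Math.} \textbf{57} (2004), 1627--1672.

\end{thebibliography}

\end{document}
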